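\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\begin{document}

\begin{center}
{\Large\bf Orbits of incidence groups and graded $Q$-Bruhat posets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Whenever the incidence group of a poset $Q$ has finitely many orbits on Grassmannians, we prove that the orbits are the $Q$-Schubert cells and that their closures are cut out by Pl\"ucker coordinates. We disprove the two gradedness conjectures of Bolognini and Sentinelli and find the exact dimensions in which they hold. We also classify the posets satisfying them on the complete flag variety and, in width at most three, on Grassmannians.
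\end{abstract}

\section{Introduction}

The Schubert cells of a Grassmannian have three familiar properties. They are the orbits of a Borel subgroup, their closures are defined by the vanishing of Pl\"ucker coordinates, and these closures form a poset graded by dimension.

Bolognini and Sentinelli \cite{BS} replaced the Borel subgroup by the incidence group of an arbitrary poset $Q$ with $n$ elements. They defined $Q$-Schubert cells in the Grassmannian $\Gr(k,n)$ and in the $P$-flag space $\Fl_P$, ordered by the $Q$-Bruhat posets $Q^k_B$ and $Q^P_B$. They characterized the non-empty cells and recovered the classical picture when $Q$ is a chain \cite[Theorem~4.19, Proposition~4.16]{BS}. Over $\C$ they made two conjectures \cite[Conjectures~4.25 and 5.24]{BS}:
\begin{itemize}
\item[(I)] $Q^k_B$ is graded by the dimension of the cells;
\item[(II)] $Q^P_B$ is graded.
\end{itemize}

Our main result, Theorem \ref{main}, extends the three classical properties from chains to the largest class of posets for which they can all hold. It consists of the posets with no four-element antichain and no induced copy of $2+2+2$, the disjoint union of three two-element chains.

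Both conjectures are false in general. Our second contribution describes where they hold (Theorems \ref{grass} and \ref{flag}, Proposition \ref{pflag}).
\begin{itemize}
\item Given $k$ and $n$, (I) holds for all $Q$ if and only if $\min(k,n-k)\le 2$ or $n=6$.
\item If $Q$ has width at most $3$, (I) holds for all $k$ if and only if $n\le 6$ or $Q$ has no induced $2+2+2$.
\item On the complete flag variety, (II) holds if and only if $n\le 4$ or $Q$ has no two disjoint pairs which are incomparable with each other.
\item (II) holds for all $P$ and $Q$ if and only if $n\le 2$. If only a rank function is required, the condition is $n\le 3$.
\end{itemize}
We do not obtain the full classification for (I) in widths $4$ and $5$, see Example \ref{crown}, nor that of all pairs $(P,Q)$ for (II).

The closest earlier result is Magyar's rank criterion for degenerations of two flags and a line \cite{Ma}. It corresponds to the disjoint union of two chains and a point, and our proof is independent of it. The finiteness criterion that we use is due to Drozd and Kubichka \cite{DK}. General results on degenerations of modules \cite{Bo,Zw} test homomorphisms against all indecomposables and need representation-finiteness or similar hypotheses. Our posets may be wild, and we test only the ranks of filters. Proposition \ref{cancel} adapts the cancellation method of Bongartz \cite{Bo}, and Section \ref{sflag} uses minimal parabolic subgroups in the manner of Richardson and Springer \cite{RS}. For related orbits on flag varieties see \cite{GP}, and for those of coordinate points see \cite{AM}. Our main counterexample comes from three concurrent lines, a well-known source of bad closure relations between matroid strata; see \cite{Fo,LM} for such phenomena.

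The sections have the following content.
\begin{itemize}
\item Section \ref{sprel} describes the cells by rank conditions and shows that irreducibility implies gradedness.
\item Section \ref{sorb} contains the proof of the main theorem.
\item Sections \ref{sgrass} and \ref{sflag} deal with (I) and (II), respectively.
\end{itemize}

\section{Notation and preliminaries}\label{sprel}

In this section we set up the language used later. We work over $\C$ and refer to \cite{Ox} for matroids. A matroid is identified with its set of bases. We write $S+x$ and $S-x$ for adding and removing an element.

\subsection{Posets and subspaces}

Subsets of $Q$ carry the induced order. We denote by $S\up$ and $S\dn$ the filter and the ideal of $Q$ generated by $S$. A \emph{$k$-filter} is a filter with $k$ elements. The filters of $E\subseteq Q$ are the traces on $E$ of the filters of $Q$. A poset is \emph{graded} if its maximal chains have equal length, and \emph{ranked} if some integer function increases by one along each cover. Graded posets are ranked.

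\begin{dfn}
A \emph{tetrad} (respectively, a \emph{hexad}) is a union of two (respectively, three) disjoint two-element sets such that elements of different sets are incomparable. A poset is \emph{narrow} if it has width at most $3$ and contains no hexad.
\end{dfn}

In width at most $3$ a hexad is the same as an induced $2+2+2$.

For $E\subseteq Q$, let $\Gr(k,E)$ be the Grassmannian of $k$-planes in $\C^E$. The incidence group $G_E$ consists of the invertible $E\times E$ matrices with $A_{ij}=0$ unless $i\le j$. It is a subgroup of $G:=G_Q$. For $W\in\Gr(k,E)$, let $p_B(W)$ be the Pl\"ucker coordinates and $M(W):=\{B:p_B(W)\neq0\}$ the matroid of $W$. Its rank function $r_W(S)$ is the dimension of the projection of $W$ to $\C^S$. If $F$ is a filter, then $r_W(F)$ is constant on orbits. For an irreducible subvariety $Y$, we write $M(Y)$ for the matroid of its generic point.

By \emph{duality} we mean passing to $W^\perp$, to the opposite poset, and to the complements of filters and bases.

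\subsection{$Q$-Schubert cells}

For $k$-sets, $B\preccurlyeq C$ means that there is a bijection $f:B\to C$ with $i\le f(i)$ for all $i$. Let $\langle W\rangle$ be the ideal generated by $M(W)$ in this order. The $Q$-Schubert cells of \cite{BS} are the fibres of $W\mapsto\langle W\rangle$, and $Q^k_B$ is the image of this map, ordered by inclusion. The $Q$-Schubert variety of $M\in Q^k_B$ is
$$X_M:=\{W:M(W)\subseteq M\}.$$
For a $P$-flag $(W_1,\dots,W_n)$ the definitions are the same, with $\langle W_1\rangle\times\dots\times\langle W_n\rangle$ in place of $\langle W\rangle$.

\begin{lem}\label{cells}
Let $W,W'\in\Gr(k,Q)$.
\begin{enumerate}
\item $M(gW)=\langle W\rangle$ for generic $g\in G$. Hence $Q^k_B$ consists of the representable matroids which are ideals for $\preccurlyeq$.
\item If $C$ is a circuit of $M\in Q^k_B$, then $C\up$ lies in the closure of $C$.
\item $\langle W\rangle\subseteq\langle W'\rangle$ if and only if $r_W(F)\le r_{W'}(F)$ for every filter $F$.
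\end{enumerate}
\end{lem}
\begin{proof}
We have $p_B(gW)=\sum_C\det(g_{B,C})\,p_C(W)$. The minor $\det(g_{B,C})$ is a non-zero polynomial exactly when $B\preccurlyeq C$, and minors with different $C$ share no monomial. This gives 1.

Suppose that $x\in C$, $x<y$ and $y$ is outside the closure of $C$. Extend $C-x+y$ to a basis $B$. Then $B-y+x\preccurlyeq B$ is a basis containing $C$, which is absurd. This gives 2.

For 3 we may assume that $M(W)$ and $M(W')$ are ideals. Inclusion clearly implies the inequalities. If inclusion fails, some circuit $C$ of $M(W')$ is independent in $M(W)$, and $r_{W'}(C\up)<|C|\le r_W(C\up)$ by 2.
\end{proof}

\begin{lem}\label{graded}
Let $X$ be a Grassmannian or a $P$-flag space whose $Q$-Schubert varieties are all irreducible. Then each of them is the closure of its cell, and the $Q$-Bruhat poset is ranked by dimension. If $X$ is projective, the poset is graded and its minimal cells have dimension $0$.
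\end{lem}
\begin{proof}
The cell of an ideal $I$ is the open subset of $X_I$ where the coordinates indexed by $\max(I)$ do not vanish. Let $I$ cover $J$ and choose $b\in\max(I)\setminus J$. The section $p_b=0$ of $X_I$ has pure codimension one, and it is the union of the $X_L$ with $L\subseteq I-b$. A component containing $X_J$ is thus some $X_L$ with $J\subseteq L\subsetneq I$, so it is $X_J$. If $X$ is projective and $\dim X_I>0$, these sections are non-empty, so $I$ is not minimal. Finally, the open cell is the maximum of the poset.
\end{proof}

\subsection{Indecomposable subspaces}

We call $W\in\Gr(k,E)$ \emph{decomposable} if its orbit contains a subspace $W_1\oplus W_2$ with $W_i\subseteq\C^{E_i}$, where $E=E_1\sqcup E_2$ and both parts are non-empty.

\begin{thm}[Drozd--Kubichka]\label{dk}
The group $G_E$ has finitely many orbits on every $\Gr(k,E)$ if and only if $E$ is narrow. In this case the orbit of an indecomposable subspace is open, and its stabilizer consists of the scalars.
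\end{thm}

This is \cite[Theorem~1.6]{DK} for the dimension vectors with $d(0)=k$ and $d(a)=1$ for all $a\in E$. The only critical dimensions with all $d(a)\le1$ are those supported on a four-element antichain and on $2+2+2$.

\section{Orbit closures in Grassmannians}\label{sorb}

In this section we prove the main theorem. The idea is to decompose a subspace into indecomposables, to order the summands, and to cancel the first one. Until Theorem \ref{main}, the poset $Q$ is narrow. Every irreducible invariant variety then has a dense orbit, and generic points are taken in it.

\subsection{Blocks}

\begin{dfn}
A \emph{block} is a pair $(E,k)$, with $\varnothing\neq E\subseteq Q$, such that $\Gr(k,E)$ contains an indecomposable subspace. A filter $F$ is \emph{big} on the block if $|F\cap E|>k$, and \emph{small} on it if $|F\cap E|<k$.
\end{dfn}

If $|E|\ge2$, then $0<k<|E|$. By Theorem \ref{dk}, every subspace is conjugate to a generic point of a product $\prod_s\Gr(k_s,E_s)$ over disjoint blocks. For such a subspace,
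$$r_W(F)=\sum_s\min(|F\cap E_s|,k_s)\qquad\text{for every filter }F.$$

For a $k$-filter $B$ of $E$, let $\chi_B\in\mathbb Q^E$ be its indicator vector. The divisor $D_B:=\{p_B=0\}$ of $\Gr(k,E)$ is irreducible and invariant. We denote by $W_B$ a generic point of it; its only non-basis is $B$.

\begin{lem}\label{blocks}
For $E\subseteq Q$ and $k\ge1$, the vectors $\chi_B$ of the $k$-filters of $E$ are linearly independent. If $(E,k)$ is a block and $|E|\ge2$, the following also hold.
\begin{enumerate}
\item There are exactly $|E|$ such filters, and the open orbit is the complement of the divisors $D_B$.
\item The complement of a $(k-1)$-filter of $E$ has at least two maximal elements. A $(k+1)$-filter of $E$ has at least two minimal elements.
\item $W_B$ decomposes into exactly two blocks $(E_1,k_1)$ and $(E_2,k_2)$, where $|B\cap E_1|=k_1+1$ and $|B\cap E_2|=k_2-1$. Every other $k$-filter has $k_1$ elements in $E_1$.
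\end{enumerate}
\end{lem}
\begin{proof}
The coordinate $p_B$ is a semi-invariant exactly when $B$ is a filter, and its character is then $\prod_{i\in B}A_{ii}$. An integer relation $\sum a_B\chi_B=0$ would give a non-constant invariant function $\prod p_B^{a_B}$, although there is an open orbit.

1. The open orbit $O\simeq G_E/\C^*$ is affine. So its complement is a union of hypersurfaces, defined by irreducible semi-invariant forms $f_1,\dots,f_m$ of degrees $d_1,\dots,d_m$. The units $A_{ii}/A_{jj}$ of $O$ generate a group of rank $|E|-1$ modulo constants. Each is, up to a scalar, a Laurent monomial of degree zero in the $f_i$. Hence $m\ge|E|$.

The wedge product of the vector fields coming from a basis of $\mathrm{Lie}(G_E/\C^*)$ is a non-zero section of the anticanonical bundle $\mathcal O(|E|)$, and it vanishes outside $O$. Hence $\sum d_i\le|E|$. Therefore $m=|E|$ and the $f_i$ are linear. Being eigenvectors of the diagonal torus, they are Pl\"ucker coordinates.

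2. If $y$ is the only maximal element outside a $(k-1)$-filter, then every $k$-filter contains $y$. If $x$ is the only minimal element of a $(k+1)$-filter, then no $k$-filter contains $x$. In both cases the $\chi_B$ lie in a hyperplane, against 1.

3. By Theorem \ref{dk}, $W_B$ decomposes into $r\ge2$ blocks $(E_s,k_s)$. Each $k$-filter $B'\ne B$ is a basis of $W_B$, so $|B'\cap E_s|=k_s$ for all $s$. Thus $|E|-1$ independent vectors lie in the space defined by $k\,\chi(E_s)=k_s\,\chi(E)$ for all $s$, where $\chi(S)$ is the sum of the coordinates in $S$. This space has dimension $|E|-r+1$, so $r=2$. The assertion on $B$ follows because $B$ has rank $k-1$ in $W_B$.
\end{proof}

In particular, blocks with two or three elements are antichains, and so are all blocks with $k=1$ or $k=|E|-1$.

\subsection{Arrows between blocks}

\begin{dfn}
Let $U\subseteq\C^S$ and $W\subseteq\C^E$, where $S,E\subseteq Q$. We write $U\pitchfork W$ if every linear map $U\to\C^E/W$ is induced by an $E\times S$ matrix with $A_{ij}=0$ unless $i\le j$.
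\end{dfn}

This condition is open and invariant under $G_S\times G_E$. It can be checked summand by summand in both arguments. Moreover $U\pitchfork U$ if and only if the orbit of $U$ is open.

\begin{lem}\label{ext}
Suppose that $S\cap E=\varnothing$ and that $U\pitchfork W$ fails. Then there is a filter $F$ such that $F\cap E$ is dependent in $M(W)$ and $F\cap S$ is not spanning in $M(U)$.
\end{lem}
\begin{proof}
We use induction on $|S|+|E|$, and may assume $Q=S\cup E$. If $U$ or $W$ is decomposable, we apply the inductive hypothesis to a summand. So let $(E,k)$ and $(S,h)$ be blocks, with $W$ and $U$ generic.

By hypothesis there is a non-zero $\sigma\in W^\perp\otimes U$ with $\sigma_{ij}=0$ whenever $i\le j$. If $|E|=1$ or $|S|=1$, then $\sigma=\kappa\otimes u$. The filter generated by the support of $\kappa$ is dependent in $M(W)$ and $u$ vanishes on it, as required.

Now let $|E|,|S|\ge2$, and suppose that no filter is big on $E$ and small on $S$. Let $B$ be a $k$-filter of $E$. By openness $U\pitchfork W_B$ fails. Since $W_B$ is decomposable, there is a filter $F$ which is small on $S$ and dependent in $M(W_B)$. It is not big on $E$, so $F\cap E=B$.

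As long as $F$ is small on $S$, all maximal elements of $Q\setminus F$ lie in $S$, by our assumption. So we can enlarge $F$ inside $S$ until $|F\cap S|=h-1$. By Lemma \ref{blocks}(2) there are then at least two $h$-filters $B'$ of $S$ such that $B\cup B'$ is a filter. Dually, every $B'$ is compatible in this sense with at least two $B$.

The bipartite compatibility graph therefore contains a cycle. The alternating sum of the vectors $\chi_{B\cup B'}$ along it is zero, contradicting Lemma \ref{blocks}.
\end{proof}

Given disjoint blocks $(E_s,k_s)$, draw an arrow $s\to t$ if some filter is big on $s$ and small on $t$. A \emph{source} has no incoming arrow and a \emph{sink} has no outgoing arrow. Duality reverses the arrows.

\begin{prop}\label{acyclic}
A family of disjoint blocks has no directed cycle.
\end{prop}
\begin{proof}
Choose a cycle with $\sum_s\dim\Gr(k_s,E_s)$ minimal. A block with one element cannot lie on a cycle, so the cycle has no chords.

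Suppose that a block $(E,k)$ of the cycle has $|E|\ge3$. Let the filters $F$ and $F'$ give its incoming and outgoing arrows. Choose a $(k-1)$-filter $S\supseteq F\cap E$ and a $(k+1)$-filter $S'\subseteq F'\cap E$ of $E$. By Lemma \ref{blocks} we can write
$$\chi_S+\chi_{S'}=\sum_B a_B\chi_B,\qquad\text{and then}\qquad\sum_B a_B=2.$$
For a given $B$, take $E_1,E_2$ as in Lemma \ref{blocks}(3) and apply the form $\chi(E_1)-\frac{k_1}{k}\chi(E)$. We get
$$a_B=|S\cap E_1|+|S'\cap E_1|-2k_1\in\mathbb Z.$$
There are at least three coefficients, so $a_B\le0$ for some $B$. For this $B$, either $F$ is small on $E_1$ or $F'$ is big on $E_2$. In any case $F$ is small on one of the two pieces, $F'$ is big on one of them, and $B\up$ gives an arrow from $E_1$ to $E_2$. Replacing $E$ by its pieces therefore leaves a cycle, against minimality.

So all blocks are incomparable pairs with $k_s=1$. Number them along the cycle, and let $z\in E_s$ be maximal in their union. The filter giving $s-1\to s$ is disjoint from $z\dn$. Hence $z\dn$ misses $E_{s-1}$. Moreover $z\dn$ contains no whole block, since there are no chords and $E_s$ is an antichain.

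Two further maximal elements are thus needed to cover $E_{s-1}$. As the width is at most $3$, there are exactly three maximal elements $z_1,z_2,z_3$. For $\{i,j,l\}=\{1,2,3\}$, the block preceding that of $z_i$ has one element below $z_j$ only and one below $z_l$ only. In particular the $z_i$ lie in distinct blocks. So for each $j$ there are at least two elements which are $\le z_j$ and below no other maximal element. These three pairs form a hexad, a contradiction.
\end{proof}

\subsection{The closure theorem}

\begin{prop}\label{cancel}
Let $Y\subseteq\Gr(k,Q)$ be an orbit closure, let $Q=S\sqcup E$, and let $U\in\Gr(h,S)$ have an open orbit. There is a closed $G_E$-stable set $Y'\subseteq\Gr(k-h,E)$, irreducible or empty, such that:
\begin{enumerate}
\item $U\oplus W\in Y$ for all $W\in Y'$;
\item if $U\oplus W\in Y$ and $U\pitchfork W$, then $W\in Y'$.
\end{enumerate}
\end{prop}
\begin{proof}
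Let $Y=\overline{GW_0}$ and $\Omega:=\{V\in\Gr(k,Q):V\cap\C^S=U\}$. Let $\rho:\Omega\to\Gr(k-h,E)$ be the projection. The condition $gU\subseteq W_0$ is linear in $g$. So $GW_0\cap\Omega$ is the image under $g\mapsto g^{-1}W_0$ of an open subset of a vector space. We let $Y'$ be the closure of $\rho(GW_0\cap\Omega)$. It is $G_E$-stable, and irreducible or empty.

Scaling the coordinates in $S$ to zero degenerates $V\in\Omega$ to $U\oplus\rho(V)$. This proves 1.

In the situation of 2, put $V=U\oplus W$. Then $U\pitchfork V$, and the normal space of $\Omega$ at $V$ is $\Hom(U,\C^Q/V)$. Hence $G\times\Omega\to\Gr(k,Q)$ is a submersion at $(1,V)$. Since $V\in\overline{GW_0}$, every neighbourhood of $V$ in $\Omega$ meets $GW_0$. Thus $W=\rho(V)\in Y'$.
\end{proof}

\begin{prop}\label{key}
Let $Y\subseteq\Gr(k,Q)$ be closed, irreducible and $G$-stable. If $M(W)\subseteq M(Y)$, then $W\in Y$.
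\end{prop}
\begin{proof}
The matroid $M(Y)$ is an ideal, so we may conjugate $W$. It is therefore enough to show that $M(Z)\subseteq M(Y)$ implies $Z\subseteq Y$, where $Z=\prod_s\Gr(k_s,E_s)$ comes from a partition of $Q$ into blocks. Among all narrow posets, take a counterexample with $|Q|$ minimal, and then with $\dim Z$ minimal. Its dual is again a minimal counterexample. Let $W=\bigoplus_s W_s$ be generic in $Z$ and put $l_s:=|E_s|-k_s$.

\medskip\noindent
\emph{Step 1. Every block has at least two elements, and for every $y\in Q$ the filter $Q\setminus y\dn$ is big on some block.}

Suppose that $y$ is not a loop of $M(Z)$. On the open set where $y$ is not a loop, $\pi(V):=V\cap\C^{Q-y}$ is a vector bundle over $\Gr(k-1,Q-y)$. Let $Y_y$ be the closure of the image of $Y$. It is irreducible and $G_{Q-y}$-stable, and its matroid is the contraction $M(Y)/y$. By minimality, $\pi(W)\in Y_y$.

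Scaling the coordinate $y$ shows that $\C e_y\oplus V'\in Y$ for all $V'\in Y_y$. So $(\{y\},1)$ is not one of the blocks. By duality neither is $(\{y\},0)$, and $M(Z)$ has no loops.

Suppose that $Q\setminus y\dn$ is big on no block. Then it is independent in $M(Z)$, hence in $M(Y)$. Write a generic $V\in Y$ as $\pi(V)+\C(e_y+u)$, with $u\in\C^{Q-y}$. By independence, $u$ and the $e_i$ with $i<y$ span $\C^{Q-y}/\pi(V)$. The elements of $G$ which move only $e_y$ replace $u$ by $c(u+\sum_{i<y}c_ie_i)$, with $c\neq0$ and the $c_i$ arbitrary. So $Y$ contains the whole fibre of $\pi$ through $V$. Hence $Y\supseteq\pi^{-1}(Y_y)\ni W$, a contradiction.

\medskip\noindent
\emph{Step 2. Inequalities for sources and sinks.}

There are at least two blocks. Otherwise $M(Y)$ is uniform, and $Y$ meets the open orbit by Lemma \ref{blocks}(1).

For a $k_t$-filter $B$ of $E_t$, let $Z^B\subseteq Z$ be obtained by replacing the factor $t$ with $D_B$. A generic point of $Z^B$ is conjugate to a point of a smaller product of blocks inside $Z$. So $Z^B\subseteq Y$ by minimality.

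Let $s$ be a source. Apply Proposition \ref{cancel} to $U=W_s$, and write $Z=\Gr(k_s,E_s)\times Z'$. We have
\begin{equation}\label{miss}
M(Z')\not\subseteq M(Y').
\end{equation}
Otherwise $Z'\subseteq Y'$ by minimality, and $W\in Y$.

By Lemma \ref{ext}, $U\pitchfork W_t$ for all $t\ne s$. Call a $k_t$-filter $B$ of $E_t$ \emph{good} if $U\pitchfork W_B$, and \emph{bad} otherwise. If $B$ is good, Proposition \ref{cancel}(2) shows that $Y'$ contains the divisor $p_B=0$ of $Z'$. Then $M(Y')$ contains every basis of $M(Z')$ whose trace on $E_t$ is not $B$. By \eqref{miss}, each block $t$ has at most one good filter.

If $B$ is bad, Lemma \ref{ext} gives a filter which is small on $s$ and dependent in $M(W_B)$. It is not big on $t$, so its trace on $E_t$ is $B$. Hence $B\up$ is small on $s$.

There are at most $k_s$ bad filters in $E_t$. Indeed, let $\mathcal Q$ be the quotient bundle on $\Gr(k_t,E_t)$. The relation $\pitchfork$ expresses the surjectivity of a map from a trivial bundle to $\Hom(U,\mathcal Q)$, and this map is generically surjective. A non-zero maximal minor is a section of $\mathcal O(k_s)$ which vanishes on each bad $D_B$.

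By Lemma \ref{blocks}(1) and duality we obtain, for $s\ne t$:
\begin{itemize}
\item[(A)] if $s$ is a source, then $|E_t|\le k_s+1$, and $B\up$ is small on $s$ for all but at most one $k_t$-filter $B$ of $E_t$;
\item[(B)] if $t$ is a sink, then $|E_s|\le l_t+1$, and $Q\setminus(E_s\setminus B)\dn$ is big on $t$ for all but at most one $k_s$-filter $B$ of $E_s$.
\end{itemize}
By Proposition \ref{acyclic} we can fix a source $s$ and a sink $t\ne s$. Adding the two inequalities gives $k_t+l_s\le2$. So $k_t=l_s=1$, and then $k_s=l_t$. The block $E_s$ is an antichain, so $k_s\le2$. By (A), every block has at most $k_s+1$ elements, and is thus an antichain.

\medskip\noindent
\emph{Step 3. The case $k_s=1$.}

All blocks are pairs. Write $E_s=\{a,b\}$, $F:=Q\setminus E_s\dn$ and $I:=E_s\dn\setminus E_s$. By (A), the filter $F$ meets every block $u\neq s$. Since $s$ is a source, it contains none of them. So $E_u=\{x_u,x'_u\}$ with $x_u\in F$ and $x'_u\in I$, and $\{x'_u\}$ is good.

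Hence $M(Y')$ contains every basis of $M(Z')$ other than $I$. By \eqref{miss} it does not contain $I$. Each $I-x'_u+x_u$ is a basis, so $I$ is a circuit of $M(Y')$ whose closure misses $F$. By Lemma \ref{cells}(2), no element of $F$ is above an element of $I$. As $F$ is a filter, $F$ and $I$ are incomparable with each other.

The sets $F+a$ and $F+b$ are big on no block. By Step 1 there are therefore $a'\in I\setminus b\dn$ and $b'\in I\setminus a\dn$. Then $a'<a$, $b'<b$ and $|F|=|I|\ge2$. No element of $F$ is comparable with $a$ or $b$. So $\{a,a'\}$, $\{b,b'\}$ and two elements of $F$ form a hexad, a contradiction.

\medskip\noindent
\emph{Step 4. The case $k_s=2$.}

Write $E_s=\{y_1,y_2,y_3\}$ and $E_t=\{x_1,x_2,x_3\}$. Since $s$ is a source, the filter generated by any two $x_i$ contains at least two $y_j$. By (A), two of the $x_i$ lie below at most one $y_j$. So we may assume that $x_1$ is below $y_1$ only and $x_2$ is below $y_2$ only. Also $x_3$ is below some $y_j$, and hence no $y_j$ is below an $x_i$.

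As $\{x_1,x_2,x_3,y_3\}$ is not an antichain, $x_3<y_3$. Moreover:
\begin{equation}\label{priv}
\text{every element $q<y_3$ is below $y_1$ or $y_2$,}
\end{equation}
since otherwise $\{q,y_3\}$, $\{x_1,y_1\}$, $\{x_2,y_2\}$ form a hexad. By symmetry assume $x_3<y_1$. By (B), two of the $y_j$ are above at most one $x_i$, so $x_3\not<y_2$.

By Step 1, $H:=Q\setminus y_1\dn$ is big on some block. It is not big on $s$ or $t$. Among the blocks on which $H$ is big, choose $u$ receiving no arrow from the others. The filter $(H\cap E_u)\up\subseteq H$ is big on $u$, so it is not small on $s$ and it contains $y_3$. Take $q\in H\cap E_u$ with $q<y_3$. By \eqref{priv}, $q<y_2$. Thus $q$ is incomparable with $x_1$ and $x_3$.

Let $q'\ne q$ be in $H\cap E_u$. Since $\{q,q',x_1,x_3\}$ is not an antichain and $q'\in H$, the element $q'$ is above $x_1$ or $x_3$. So it is not below $y_2$, nor, by \eqref{priv}, below $y_3$. It is not above $y_2$ or $y_3$, being incomparable with $q$. Since the width is at most $3$, we get $q'>y_1$.

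Thus at least $k_u$ elements of $E_u$ lie above $y_1$. A filter which is small on $u$ must avoid $y_1$, so it lies in $H$. By the choice of $u$, it follows that $u$ is a source. The end of Step 2, applied to $u$ and $t$, gives $k_u=l_t=2$ and $l_u=1$. So two elements of $E_u$ lie above both $x_1$ and $x_3$. This contradicts (B) for $u$ and $t$.
\end{proof}

\begin{thm}\label{main}
For a finite poset $Q$ the following are equivalent:
\begin{enumerate}
\item $Q$ is narrow;
\item in every Grassmannian $\Gr(k,Q)$, each $Q$-Schubert cell is a single $G$-orbit.
\end{enumerate}
When they hold,
$$W\in\overline{GW'}\iff r_W(F)\le r_{W'}(F)\ \text{ for every filter $F$ of $Q$}.$$
Moreover each $Q$-Schubert variety is the Zariski closure of its cell, and $Q^k_B$ is graded by dimension for every $k$.
\end{thm}
\begin{proof}
There are finitely many cells, so 2 implies 1 by Theorem \ref{dk}. Let $Q$ be narrow. By Lemma \ref{cells}(1) we have $M(\overline{GW'})=\langle W'\rangle$, and Proposition \ref{key} gives $\overline{GW'}=X_{\langle W'\rangle}$. Two points of a cell thus have the same orbit closure, hence the same orbit. The other assertions follow from Lemmas \ref{cells}(3) and \ref{graded}.
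\end{proof}

\section{$Q$-Bruhat posets of Grassmannians}\label{sgrass}

In this section $Q$ is arbitrary. We first give an obstruction to gradedness, and then show that it is sharp. For a set $S$ with $|S|\le k$, let $N_S$ be the family of the $k$-subsets of $Q$ which do not contain $S$.

\begin{prop}\label{obstruction}
Let $A$ be a non-empty filter and $k=|A|+2$. Suppose that $P_1,P_2,P_3$ are disjoint pairs outside $A$ such that each $L_i:=A\cup P_i$ is a filter. Then $N_A\in Q^k_B$, and the interval from $N_A$ to the uniform matroid $\hat1$ is not ranked.
\end{prop}
\begin{proof}
Fix $z\in A$ and a maximal element $a$ of $P_1$, so that $A+a$ is a filter. Consider the chains
$$\hat1\supset N_{L_1}\supset N_{L_1}\cap N_{L_2}\supset N_{L_1}\cap N_{L_2}\cap N_{L_3}\supset N_A,$$
$$\hat1\supset N_{L_1}\supset N_{A+a}\supset N_A.$$
All terms are ideals for $\preccurlyeq$, being defined by upper bounds on intersections with filters. They are representable: $N_S$ is realized by taking one vector generic in the span of the other vectors of $S$ and all remaining vectors generic. For the intersections, do this with one vector of each $P_i$ involved. It suffices to show that the second chain is saturated.

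Its first step removes one basis. For the other steps, note that in a matroid $M\supseteq N_A$ every $k$-set avoiding $z$ is a basis.

Let $N_{A+a}\subsetneq M\subseteq N_{L_1}$. Then $A+a$ is independent. If $M$ had a non-basis $A+a+e\ne L_1$, the set $L_1+e$ would have rank $k-1$, although $L_1+e-z$ is a basis. So $M=N_{L_1}$.

Let $N_A\subsetneq M\subseteq N_{A+a}$. Then $A$ is independent and $a$ lies in its closure. If $B$ were a non-basis with $a\notin B$, then $B\supseteq A$ and $B+a$ would have rank less than $k$, although $B+a-z$ is a basis. So $M=N_{A+a}$.
\end{proof}

The next result overlaps with the literature on circuit varieties, see \cite{CMM,LM}. We give a short proof.

\begin{prop}\label{small}
Let $M$ be a representable matroid of rank $k$ on $n$ elements. If $\min(k,n-k)\le2$ or $n=6$, then $X_M$ is irreducible.
\end{prop}
\begin{proof}
We view points as spanning families $(v_i)$ in $\C^k$. For $k\le1$ the variety is linear. For $k=2$ it is parametrized by setting $v_i=0$ on loops and $v_i=\lambda_iu_c$ on each parallel class $c$. By duality only $(k,n)=(3,6)$ remains.

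If $j$ is a loop, then $X_M\simeq X_{M\setminus j}$. If $i$ and $j$ are parallel, $X_M$ is parametrized by taking a family in $X_{M\setminus j}$ and replacing $v_i$ with two multiples of it, not both with coefficient zero. So we may assume that $M$ and its dual are simple. Then any two non-bases share at most one element. Up to relabelling, the non-bases are two disjoint triples or form a subset of
$$\{234,\ 135,\ 126,\ 456\}.$$
Two disjoint triples are filters of a disjoint union of two chains. A proper subset of the list can be taken inside the first three triples, which are filters of the narrow poset with relations $4<2,3$ and $5<1,3$ and $6<1,2$. In these cases Theorem \ref{main} applies.

Suppose that all four triples are non-bases. Every component of $X_M$ has codimension at most $4$. In the chart $p_{123}\ne0$, the variety consists of the singular $3\times3$ matrices with zero diagonal. This is an irreducible hypersurface $abc+def=0$. By symmetry the same holds in the charts of $156$, $246$ and $345$. All four charts contain the realizations of $M$, so only one component meets them.

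Outside these charts, all eight transversals of the pairs $14$, $25$, $36$ are dependent. By Rado's theorem, either one pair is zero or two pairs together span at most a line. These loci have codimension $6$, so they contain no component.
\end{proof}

\begin{thm}\label{grass}
Let $Q$ have $n$ elements.
\begin{enumerate}
\item If $\min(k,n-k)\le2$ or $n=6$, then $Q^k_B$ is graded by dimension. For every other $(k,n)$ it is not ranked when $Q$ is an antichain.
\item If $n\ge7$ and $Q$ contains a hexad, then $Q^k_B$ is not ranked for some $k$.
\item If $Q$ has width at most $3$, then \emph{(I)} holds for all $k$ if and only if $n\le6$ or $Q$ has no induced $2+2+2$.
\end{enumerate}
\end{thm}
\begin{proof}
The first assertion follows from Proposition \ref{small} and Lemma \ref{graded}. In the remaining range we may assume, by duality, that $3\le k\le n-4$. For an antichain, Proposition \ref{obstruction} then applies to any $A$ with $k-2$ elements.

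For 2, choose a hexad with the smallest convex hull. It is convex. Indeed, an element strictly between two of its elements lies between the members of one pair, and it could replace the lower one. So the hexad is an interval in some linear extension of $Q$. Since $n\ge7$, by duality we may assume that the set $A$ of the later elements is non-empty. Proposition \ref{obstruction} applies to $A$ and the three pairs.

Assertion 3 follows from 1, 2 and Theorem \ref{main}.
\end{proof}

A poset of width at least $6$ contains a hexad. So the only posets left undecided have width $4$ or $5$, at least seven elements, and no hexad. Further obstructions occur among them.

\begin{ex}\label{crown}
Let $Q=\{a_1,\dots,a_4,b_1,\dots,b_4\}$, with $a_i<b_j$ for $i\ne j$. Any six elements carry at least six relations, so there is no hexad. Let $k=4$ and $B=\{b_1,\dots,b_4\}$. The ideal $M$ generated by $B$ omits only the four sets $B-b_i+a_i$, and its cell is $\C^{12}$. The Schubert variety $r_W(B)\le2$ also has dimension $12$, and its matroid is strictly contained in $M$. So \emph{(I)} fails.
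\end{ex}

\section{$Q$-Bruhat posets of $P$-flag spaces}\label{sflag}

In this section we first treat the complete flag variety $\Fl_n$, where the classification holds in every width. We then let $P$ vary.

\subsection{The complete flag variety}

The \emph{table} of a flag $0=W_0\subset\dots\subset W_n=\C^Q$ is the function
$$d(j,I):=\dim(W_j\cap\C^I)=j-r_{W_j}(Q\setminus I),$$
where $I$ runs over the ideals of $Q$. By Lemma \ref{cells}(3), the $Q$-Schubert cells are the sets $C_d$ of flags with a given table $d$. The $Q$-Schubert variety $X_d$ consists of the flags whose table is entrywise at least $d$.

\begin{prop}\label{flagirr}
If $Q$ contains no tetrad, then every $X_d$ is irreducible.
\end{prop}
\begin{proof}
For $0<j<n$, call $I$ \emph{$j$-special} for $d$ if $d(j-1,I)<d(j,I)=d(j+1,I)$. Replacing $W_j$ by a generic subspace between $W_{j-1}$ and $W_{j+1}$ gives a table $d^+$. It is obtained from $d$ by lowering by one the entries $(j,I)$ with $I$ $j$-special.

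We claim that if $I$ and $J$ are $j$-special, then so is $I\cap J$ or $I\cup J$. The sets $I\setminus J$ and $J\setminus I$ are incomparable with each other, so we may assume $|I\setminus J|\le1$. Take a flag in $C_d$ and $u\in(W_j\cap\C^I)\setminus W_{j-1}$. If $u\in\C^J$, then $I\cap J$ is $j$-special. Otherwise
$$W_{j+1}\cap\C^{I\cup J}=\C u+(W_{j+1}\cap\C^J)\subseteq W_j,$$
and $I\cup J$ is $j$-special. This proves the claim.

For a $j$-special $I$, let $\sigma_I$ replace $W_j$ by $W_{j-1}+(W_{j+1}\cap\C^I)$. This is a morphism on the open subset $O_I$ of $X_{d^+}$ where the table agrees with $d$ at $(j\pm1,I)$. On $C_{d^+}$, nested $j$-special ideals give the same map. By the claim they all give the same map. Hence $\sigma_I(C_{d^+})\subseteq X_d$.

We now argue by descending induction in the $Q$-Bruhat poset. Let $X$ be an irreducible component of $X_d$, and let $e\ge d$ be the table of its generic point. If $e$ has no special ideal for any $j$, then $e$ is the table of the dense cell, and $X_d=\Fl_n$.

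Otherwise fix $j$ such that $e$ has a $j$-special ideal. If $e^+\ge d$, varying $W_j$ would enlarge $X$ inside $X_d$. So there is $I$ with $e^+(j,I)<d(j,I)\le e(j,I)$. Then $I$ is $j$-special for $e$, and $e(j,I)=d(j,I)$. From $d\le e$ it follows that $d$ and $e$ also agree at $(j\pm1,I)$. Thus $I$ is $j$-special for $d$, and $X_{d^+}$ is irreducible by induction.

The set $O_I$ contains $C_{d^+}$ as a dense subset. It also contains $C_d$ and the generic points of $X$, and $\sigma_I$ fixes all of these. So the closure of $\sigma_I(C_{d^+})$ is an irreducible subset of $X_d$ containing $X$ and $C_d$. Hence every component of $X_d$ contains the non-empty open set $C_d$, and there is only one component.
\end{proof}

\begin{thm}\label{flag}
The $Q$-Bruhat poset of $\Fl_n$ is graded if and only if $n\le4$ or $Q$ contains no tetrad. In these cases it is graded by dimension, and in all other cases it is not ranked.
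\end{thm}
\begin{proof}
If there is no tetrad, we apply Proposition \ref{flagirr} and Lemma \ref{graded}. So let $n\ge4$.

Let $K$ be a chain with $n-2$ elements, $K_i$ its $i$-filter, and $R$ the disjoint union of $Q$ and $K$. Let $\mathcal U\subseteq\Gr(n-1,R)$ be the open set where $Q$ is spanning and $K$ is independent. For $W\in\mathcal U$, let $W_{n-1-i}$ be the projection to $\C^Q$ of the subspace of $W$ vanishing on $K_i$. This defines a surjective morphism $\mathcal U\to\Fl_n$, and
$$r_W(F\cup K_i)=i+r_{W_{n-1-i}}(F)$$
for every filter $F$ of $Q$. By Lemma \ref{cells}(3), the $Q$-Bruhat poset of $\Fl_n$ is isomorphic to the upper set of $R^{n-1}_B$ formed by the cells in $\mathcal U$. Its $Q$-Schubert varieties are the images of the sets $X_M\cap\mathcal U$. For $n=4$ they are irreducible by Proposition \ref{small}, and Lemma \ref{graded} applies.

Let $n\ge5$ and suppose that $Q$ contains a tetrad. As in Theorem \ref{grass}, we may assume, up to duality, that the tetrad is an interval of a linear extension and is followed by a non-empty set $A_0$. Put $i:=n-3-|A_0|$, so that $1\le i\le n-4$. Apply Proposition \ref{obstruction} in $R$ to $A:=A_0\cup K_i$, to the two pairs of the tetrad, and to $K_{i+2}\setminus K_i$. Here $k=n-1$. Since $A$ is contained neither in $Q$ nor in $K$, the cell of $N_A$ lies in $\mathcal U$. So the upper set contains an interval which is not ranked.
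\end{proof}

\subsection{Arbitrary $P$}

Recall from \cite{BS} that a $P$-flag is a tuple $(W_1,\dots,W_n)$ with $W_i=\mathrm{span}\{v_j:j\le_Pi\}$ for some basis $v_1,\dots,v_n$.

\begin{prop}\label{pflag}
The posets $Q^P_B$, for $P$ and $Q$ with $n$ elements, are all ranked if and only if $n\le3$. They are all graded if and only if $n\le2$.
\end{prop}
\begin{proof}
For $n\le2$ the Hasse diagrams are immediately seen to be graded. For $n\ge5$ we apply Theorem \ref{flag} to an antichain.

Let $n=3$. By Lemma \ref{cells}(1), every $Q$-Schubert variety contains a $P$-flag for which all the allowed coordinates are non-zero. We check irreducibility, viewing the $W_i$ as points and lines of $\mathbb P^2$.
\begin{itemize}
\item If there are no lines, the variety is open in a product of projective spaces.
\item If there is one line $l$, it passes through one of the points, say $x$. Besides open conditions and restrictions on supports, the only equation is $\sum x_il_i=0$. The number of allowed terms is not one, so the equation is trivial or irreducible.
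\item If there are two lines $l\ne l'$, the point is their intersection, with coordinates $l_il'_j-l_jl'_i$. The vanishing of such a coordinate is a non-trivial condition only if its four entries are allowed. Two such conditions would force $l=l'$ in the flag chosen above. So there is at most one equation, and it is irreducible.
\end{itemize}
By Lemma \ref{graded}, $Q^P_B$ is ranked by dimension. Now let $P$ have relations $1<3$ and $2<3$, and let $Q$ have the single relation $1<2$. A $P$-flag is a pair of distinct points. The cells of $(\C e_1,\C e_3)$ and $(\C e_1,\C e_2)$ are minimal, of dimensions $0$ and $1$. So $Q^P_B$ is not graded.

Let $n=4$. Let $Q$ be an antichain and let $P$ have the relations $1<2$ and $1<3$. Write $W_1=\C x$. We describe cells by listing the coordinates which vanish:
$$\begin{array}{ll}
M_1:\ p_{12}(W_2); & M_2:\ p_{12}(W_2),\ p_{12}(W_3);\\
N_1:\ x_1; & N_2:\ x_1,\ x_2,\ p_{12}(W_2),\ p_{12}(W_3).
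\end{array}$$
They are non-empty. For $M_1$ and $M_2$, take $x$ generic and let $W_2$, or both $W_2$ and $W_3$, meet $\C^{\{3,4\}}$ generically. For $N_1$ and $N_2$, take generic planes through a suitable $x$.

Let $\hat1$ be the open cell. The chain $\hat1\supset M_1\supset M_2\supset N_2$ has length $3$. The chain $\hat1\supset N_1\supset N_2$ has length $2$ and is saturated. Indeed, $x_1=x_2=0$ forces both coordinates $p_{12}$ to vanish, while $x_1=0\ne x_2$ and $p_{12}(W_i)=0$ force $p_{13}(W_i)=0$. So $Q^P_B$ is not ranked.
\end{proof}

\end{document}
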